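\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Differentiability of the excursion set density]{On the differentiability of the excursion set density of arbitrary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
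The mean number of excursion set components of a stationary Gaussian field, per unit volume, is a function of the level which generalises the Nazarov-Sodin constant. We prove that this function is continuously differentiable away from zero for every field with $C^2$ paths, in every dimension, with a derivative that is locally Lipschitz up to a logarithmic factor. Nothing is assumed about decay of correlations, positivity, ergodicity or non-degeneracy. At zero there can be a corner, even for an ergodic field. We show that this never happens for isotropic fields, which include the monochromatic random waves. The same results hold for level sets, and for the excursion components of any given topological type.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The excursion set density}
Let $d\ge2$ and let $f:\R^d\to\R$ be a stationary Gaussian field with mean zero, variance one and spectral measure $\rho$. Our only standing assumption is that $f\in C^2(\R^d)$ almost surely. Write $N_{ES,R}(\ell)$ and $N_{LS,R}(\ell)$ for the numbers of components of $\{f\ge\ell\}$ and $\{f=\ell\}$ lying in the ball $B(R)$, and set
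\[
c_{ES}(\ell)=\lim_{R\to\infty}\frac{\E[N_{ES,R}(\ell)]}{\mathrm{Vol}\,B(R)},\qquad
c_{LS}(\ell)=\lim_{R\to\infty}\frac{\E[N_{LS,R}(\ell)]}{\mathrm{Vol}\,B(R)}.
\]
The number $c_{LS}(0)$ is the constant of Nazarov and Sodin \cite{NS1,NS2}; see \cite{KW} for non-ergodic fields. Sarnak and Wigman \cite{SW} refined such counts according to the topology of the components. Accordingly, call two bounded domains with $C^2$ boundary of the same \emph{type} if a $C^1$ diffeomorphism of $\R^d$ maps one onto the other. For a set $\cT$ of types, define $c_\cT(\ell)$ like $c_{ES}(\ell)$, counting only components with type in $\cT$. Taking all types gives $c_{ES}$. The existence of these limits in our generality is checked in Section~\ref{s:main}.

Beliaev, McAuley and Muirhead \cite{BMM1} showed that, for non-degenerate planar fields,
\begin{equation}\label{e:BMM}
c_{ES}(\ell)=\int_\ell^\infty p_{m^+}(x)-p_{s^-}(x)\,dx,
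\end{equation}
where $p_{m^+}$ and $p_{s^-}$ are the level densities of local maxima and of `lower connected' saddles. Thus $c_{ES}$ and $c_{LS}$ are absolutely continuous. They asked whether these functions are continuously differentiable outside degenerate cases. The question matters because $c_{ES}$ is the analogue of the free energy of percolation, so that a corner would be a first order phase transition, and because the derivative controls the fluctuations of the component count \cite{BMM3,MM}.

The difficulty is that whether a saddle joins two different components depends on the field arbitrarily far away. In \cite{BMM2} the same authors derived differentiability in the plane from the decay of four-arm probabilities for the field conditioned to have a saddle. They verified this for a class of fields using planar percolation estimates, which require assumptions on the covariance. For Bernoulli percolation, differentiability is a theorem of Aizenman, Kesten and Newman \cite{AKN}, whose proof rests on independence. A general Gaussian field is far from independent: it may be quasi-periodic, or be determined by its values in a small ball.

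\subsection{The main results}
Away from zero, no assumption is needed.

\begin{theorem}\label{t:1}
For every stationary Gaussian field with $C^2$ paths, the functions $c_{ES}$, $c_{LS}$ and $c_\cT$ are continuously differentiable on $\R\setminus\{0\}$. Moreover there are $A=A(d)$ and $C=C(\rho)$ such that, if $c$ is any of these functions and $\ell'=e^h\ell\ne0$ with $0<h<1/2$, then
\[
|\ell'c'(\ell')-\ell c'(\ell)|\le C\,h\log^A(1/h).
\]
\end{theorem}

In particular $c\in C^{1,\alpha}_{\mathrm{loc}}(\R\setminus\{0\})$ for all $\alpha<1$. When $d\ge3$ this includes the percolation threshold, provided it is non-zero. The level zero is a true exception (Section~\ref{s:corner}). To include it we ask that some part of the field, however small, has decaying correlations.

\begin{condition}\label{c:1}
There is a non-zero, symmetric, compactly supported measure $\rho_1\le\rho$ such that:
\begin{enumerate}
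\item The Fourier transform of $\rho_1$ is $O(|x|^{-\beta})$ for some $\beta>0$;
\item The support of $\rho_1$ contains a non-empty relatively open subset of a sphere.
\end{enumerate}
\end{condition}

This holds if $\rho$ dominates a positive multiple of Lebesgue measure on some open set (take $\rho_1$ with a smooth density). It also holds for every non-constant isotropic field: restrict $\rho$ to an annulus of positive mass and take $\beta=(d-1)/2$. It says nothing about $\rho-\rho_1$.

\begin{theorem}\label{t:2}
Under Condition~\ref{c:1} there is $\alpha=\alpha(\rho)>0$ such that $c_{ES}$, $c_{LS}$ and $c_\cT$ belong to $C^{1,\alpha}(\R)$, with norms bounded independently of $\cT$.
\end{theorem}

Since $p_{m^+}$ is continuous \cite{BMM1}, and the densities vanish for a constant field, we obtain the following answer to the question of \cite{BMM1}.

\begin{corollary}
For every isotropic Gaussian field with $C^2$ paths, in particular for the monochromatic random wave in any dimension, $c_{ES}$ and $c_{LS}$ are continuously differentiable on $\R$. For every planar field covered by \eqref{e:BMM}, the density $p_{s^-}$ has a version which is continuous on $\R\setminus\{0\}$, and on all of $\R$ under Condition~\ref{c:1}.
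\end{corollary}

\begin{remark}
Two things are not proved here. We do not decide differentiability at zero for non-degenerate fields that fail Condition~\ref{c:1}, such as quasi-periodic ones. We also stop short of a second derivative. Percolation heuristics suggest that in the plane the third derivative typically fails to exist at the critical level.
\end{remark}

The idea behind Theorem~\ref{t:1} is as follows. Changing a non-zero level is the same as multiplying the field by a constant. If we read $n$ coordinates of a Gaussian vector one at a time, the normalised prediction errors are independent standard Gaussians, whatever the covariance and however the coordinates are chosen. So multiplying by $e^{\pm\delta}$ barely changes the law of what we have read when $n\ll\delta^{-2}$. We show that a component can be found by reading, on average, a polylogarithmic number of values per unit volume. Components that need fewer than about $\delta^{-2}$ values then contribute about $\delta^2$ to the second difference of $c_{ES}$. The others have density about $\delta^2$, simply because they are large.

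At zero, scaling does nothing. For Theorem~\ref{t:2} we instead condition on all but a small multiple of the field with spectral measure $\rho_1$. The topology is then undecided only near a sparse set of almost singular points. There the remaining field is nearly independent, so it can be shifted cheaply.

Counting cluster by cluster, with a square-root gain on each, is the method of \cite{AKN,GGR}; its martingale form is due to Hutchcroft \cite{H}. Dewan and Muirhead \cite{DM} used Gaussian changes of measure along explorations, a global rescaling of the random plane wave was used to compare levels in \cite{BMM3}, and the stability of components under small perturbations goes back to \cite{NS1}. To our knowledge, the use of scaling along an exploration to remove all covariance assumptions is new.

\subsection{A field with a corner at zero}\label{s:corner}
It was observed in \cite{BMM1} that $c_{ES}$ has a corner at zero if $\rho$ consists of four atoms. Ergodicity does not prevent this. Let $g_1,g_2$ be independent Gaussian processes with covariance $e^{-y^2/2}$, and let
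\[
f(x,y)=g_1(y)\cos x+g_2(y)\sin x=r(y)\cos(x-\vartheta(y)),
\]
where $r>0$ and $\vartheta$ are continuous. This field is stationary, and it is ergodic because its spectral measure has no atoms. If $\ell\le0$, each point of $\{f>\ell\}$ is joined horizontally to one of the unbounded curves $x=\vartheta(y)+2\pi k$, on which $f>0$. If $\ell>0$, each excursion of $r$ above $\ell$ gives one component for each $k\in\mathbb Z$. By Rice's formula these excursions have intensity $\ell\phi(\ell)$, where $\phi$ is the standard normal density. Hence
\[
c_{ES}(\ell)=\frac{1}{2\pi}\max(\ell,0)\,\phi(\ell).
\]

\subsection{Summary of the rest of the paper}
Section~\ref{s:main} states three deterministic lemmas and an estimate for explorations (Proposition~\ref{p:explore}), and deduces both theorems from them. The estimate is proved in Section~\ref{s:explore} and the lemmas in Section~\ref{s:top}.

\section{Proof of the main results}\label{s:main}
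If $\nabla f(0)$ is degenerate then $f$ is constant in some direction, and all the densities vanish. We therefore assume that it is not. As $f(0)$ is independent of $\nabla f(0)$, the vector $(f(0),\nabla f(0))$ has a bounded density. We fix $\cT$ and write $c=c_\cT$. No constant will depend on $\cT$ or on the level.

For an integer $R\ge1$ let
\[
D=[0,R]^d,\qquad U=(-2,R+2)^d,\qquad D^+=[-10d,R+10d]^d.
\]
A \emph{singular zero} of $u\in C^2(\R^d)$ is a point where $u=0$ and $\nabla u=0$. A component of $\{u>0\}$ is \emph{admissible} if it is bounded, has no singular zero on its boundary, and has type in $\cT$. Let $N(u)$ be the number of admissible components with closure in $U$. Let $Z_j=2^{-j}\mathbb Z^d$, and define
\[
q_j(u,x)=4^j|u(x)|+2^j|\nabla u(x)|,\qquad \cC_j(u,B)=\{z\in Z_j\cap D^+:q_j(u,z)\le B\}.
\]
The points of $\cC_j(u,B)$ are those that look like singular zeros at scale $2^{-j}$.

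\subsection{Three deterministic lemmas}
\begin{definition}
The set $\{v>0\}$ is \emph{marked} by sets $A_i\subset Z_i$ if the following holds for all $j\ge0$ and all $x\in U$ with $v(x)>0$: the component of $x$ contains a point, within distance $2\sqrt d\,2^{-j}$ of $x$, which lies in $Z_j$ or in $A_i$ for some $i>j$. A function $v\in C^2(\R^d)$ is a \emph{model} for $u$ if it has no singular zero in $U$ and $N(v)=N(u)$.
\end{definition}

For $E\subset U$, let $M_v(E)$ be the number of components of $\{v>0\}$ whose closure meets $E$, and let $E_j$ be the $3\sqrt d\,2^{-j}$-neighbourhood of $E$. If $\{v>0\}$ is marked by $(A_i)$, then for every $j\ge0$
\begin{equation}\label{e:count}
M_v(E)\le|Z_j\cap E_j|+\sum_{i>j}|A_i\cap E_j|.
\end{equation}
Below, $C_1$ and $C_2$ are constants depending only on $d$.

\begin{lemma}\label{l:mark}
If $|\nabla^2v|\le H$ on $D^+$, then $\{v>0\}$ is marked by the sets $\cC_i(v,C_1H)$.
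\end{lemma}

Fix a smooth $\psi\ge0$ supported in $[-1,1]^d$ whose integer translates sum to one, and put $\psi_{j,z}(x)=\psi(2^j(x-z))$. Given $u$, $B$ and $J\ge1$, let
\[
T_j(x)=\sum_{z\in Z_j}\psi_{j,z}(x)\big(u(z)+\nabla u(z)\cdot(x-z)\big),\qquad
\chi_j=\sum_{z\in\cC_j(u,B)}\psi_{j,z}.
\]
The following approximation to $u$ is refined only near almost singular points:
\begin{equation}\label{e:g}
g=T_0+\sum_{j=0}^{J-1}\chi_0\chi_1\cdots\chi_j\,(T_{j+1}-T_j).
\end{equation}

\begin{lemma}\label{l:adapt}
Let $K\ge1$ and $B\ge C_2KJ$. Suppose that $|\nabla^2u|\le K$ on $D^+$ and $\cC_J(u,B)=\emptyset$. Then $u$ has a model $v$ such that $v=g$ on $D$ and $\{v>0\}$ is marked by the sets $\cC_i(u,B)$.
\end{lemma}

\begin{lemma}\label{l:local}
Let $j\ge0$, $H\ge1$ and $B\ge C_2H$. Let $u,e\in C^2(\R^d)$ satisfy
\[
|\nabla^2u|\le H,\qquad|\nabla^me|\le H2^{-(2-m)j}\quad(m=0,1,2)
\]
on $D^+$, and suppose that $u+e$ has no singular zero in $U$. Put $\chi=\sum_{z\in\cC_j(u,B)}\psi_{j,z}$. Then $u+e$ has a model $v$ such that $v=u+\chi e$ on $D$ and $\{v>0\}$ is marked by the sets $\cC_i(u+e,B)$.
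\end{lemma}

\subsection{First moment bounds}
Let $h$ be a $C^2$ random field such that the density of $(h(x),\nabla h(x))$ is bounded by $L$ for all $x$. Then $h$ almost surely has no singular zero, by Bulinskaya's lemma \cite[Lemma 11.2.10]{AT}. Also, for $E\subset D^+$,
\begin{equation}\label{e:first}
\E|\cC_j(h,B)\cap E|\le CLB^{d+1}2^{-(d+2)j}|Z_j\cap E|.
\end{equation}
In particular $\E|\cC_j(h,B)|\le CLB^{d+1}R^d4^{-j}$. We shall also use that the supremum of $|\nabla^2f|$ over a bounded set has a Gaussian tail \cite[Theorem 2.1.1]{AT}.

\begin{lemma}\label{l:ui}
The limit $c(\ell)$ exists, and is bounded and measurable in $\ell$. For all $\ell$, all $R$ and every event $\mathcal E$,
\[
|\E N(f-\ell)-c(\ell)R^d|\le CR^{d-1},\qquad
\E[N(f-\ell)\one_{\mathcal E}]\le CR^d\,\P(\mathcal E)^{1/(d+1)}.
\]
Moreover $c_{LS}(\ell)=c_{ES}(\ell)+c_{ES}(-\ell)$.
\end{lemma}

\begin{proof}
First take $R=1$. Let $H=\sup_{D^+}|\nabla^2f|$ and $M=M_{f-\ell}(D)$. Splitting according to whether $H>i$, we get from \eqref{e:first} that $\E|\cC_i(f-\ell,C_1H)|\le C2^{-i}$. Lemma~\ref{l:mark} and \eqref{e:count} give
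\[
\E[M\one_{\mathcal E}]\le C2^{jd}\P(\mathcal E)+C2^{-j}\qquad(j\ge0).
\]
Optimising in $j$ and summing over unit cubes proves the second bound. In particular $\E M\le C$.

Let $a_RR^d$ be the expected number of admissible components with closure in $(0,R)^d$. Cutting $(0,kR)^d$ into $k^d$ cubes loses only components whose closures meet their faces, so $0\le a_{kR}-a_R\le C/R$. Hence $a_R$ converges at rate $O(1/R)$, which gives the first bound. Approximating a ball by unions of cubes identifies the limit with $c(\ell)$. Here we use that, in the absence of singular zeros, the components of $\{f\ge\ell\}$ are the closures of those of $\{f>\ell\}$.

By the Jordan-Brouwer theorem, each compact component of $\{f=\ell\}$ is the outer boundary of exactly one bounded component of $\{f\ne\ell\}$, and this correspondence is a bijection. Since $f$ and $-f$ have the same law, the last claim follows.
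\end{proof}

\subsection{Counting components by exploration}
Let $X$ be a centred Gaussian vector, possibly degenerate, with finitely many coordinates. Let $\cQ$ be a finite family of closed cubes of one grid, let $V$ be the interior of their union, and let $\cP\subset V$ be a finite set of \emph{roots}. Suppose that $X$ determines a function $g\in C^2(V)$ in the following local way. For each $Q\in\cQ$ there is a decision tree which reads some set $I(Q)$ of coordinates of $X$, after which $g$ is known on $Q\cap V$. (The set $I(Q)$ may depend on the values read.)

For a component $\Gamma$ of $\{g>0\}$ with $\overline\Gamma\subset V$, let $I(\Gamma)$ be the union of the sets $I(Q)$ over the cubes meeting $\overline\Gamma$. Let $W=\sum_\Gamma|I(\Gamma)|$, summed over all such components. Given $n\ge1$, let $\widetilde N(X)$ be the number of them that are admissible, contain a root, and have $|I(\Gamma)|\le n$. Note that $\widetilde N\le|\cP|$.

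\begin{proposition}\label{p:explore}
Let $t>0$ and $\lambda\ge1$. Define $X_\pm$ in one of two ways:
\begin{enumerate}[(a)]
\item $X_\pm=e^{\pm t}X$;
\item $X_\pm=X\pm t\one$, where $\one=(1,\dots,1)$. In this case assume that, for every set $S$ of at most $n$ coordinates, their covariance matrix $\Sigma_S$ is invertible and $\one^T\Sigma_S^{-1}\one\le C_*|S|$.
\end{enumerate}
There are constants $c_0\in(0,1)$ and $C$, absolute in case (a) and depending only on $C_*$ in case (b), such that if $t^2\lambda^2n\le c_0$ then
\[
|\E\widetilde N(X_+)+\E\widetilde N(X_-)-2\E\widetilde N(X)|\le Ct^2\lambda^2\,\E[\min(W,n|\cP|)]+C|\cP|\sqrt n\,e^{-c_0\lambda}.
\]
\end{proposition}

We apply this twice, with the following common parameters. For small $\delta>0$ let
\[
j_1=\lceil\log_2(1/\delta)\rceil,\qquad R=4^{j_1},\qquad\lambda=A_0\log(1/\delta),\qquad B=\lambda^3,\qquad\cP=Z_{j_1}\cap V.
\]
In both applications $V\subset D$ and $n\le\delta^{-2}$. Thus $|\cP|\le CR^d\delta^{-d}$, and we fix $A_0$ so large that the last term in Proposition~\ref{p:explore} is bounded. We write $a\lesssim b$ if $a\le C\lambda^Ab$ with $C=C(\rho)$ and $A=A(d)$.

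Suppose that $v$ has no singular zero in $U$, that $v=g$ on $V$, and that $\{v>0\}$ is marked by $(A_i)$. A component counted by $N(v)$ but not by $\widetilde N$ either has closure meeting $U\setminus V$, or contains no root, or has $|I(\Gamma)|>n$. Hence
\begin{equation}\label{e:compare}
0\le N(v)-\widetilde N\le M_v(U\setminus V)+\sum_{i>j_1}|A_i|+\frac Wn.
\end{equation}

Finally, suppose that $\widetilde N(X)$ and $\widetilde N(X_\pm)$ approximate the counts at levels $\ell$ and $\ell_\pm$ in the following sense. There is an event $G$ with $\P(G^c)\lesssim\delta^{2d+2}$ such that, in each of the three cases,
\[
\E\big[|N(f-\ell_\ast)-\widetilde N(X_\ast)|\one_G\big]\lesssim\varepsilon R^d.
\]
On $G^c$ we use Lemma~\ref{l:ui} and $\widetilde N\le|\cP|$, which contribute $\lesssim\delta^2R^d$. As $R^{-1}\le\delta^2$ and $t^2\lambda^2n\le1$, Lemma~\ref{l:ui} and Proposition~\ref{p:explore} give
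\begin{equation}\label{e:master}
|c(\ell_+)+c(\ell_-)-2c(\ell)|\lesssim\varepsilon+t^2R^{-d}\,\E[W\one_G]+\delta^2.
\end{equation}

\subsection{Non-zero levels}
\begin{proposition}\label{p:scale}
Uniformly in $\ell\in\R$, we have $|c(e^\delta\ell)+c(e^{-\delta}\ell)-2c(\ell)|\lesssim\delta^2$.
\end{proposition}

\begin{proof}
Let $J=(2d+1)j_1$, and let $X$ list $f(z)$ and $\nabla f(z)$ for $z\in Z_J\cap D^+$. Let $u=f-\ell$ and $A_j=\cC_j(u,B)$, and define $g$ by \eqref{e:g}. Take for $\cQ$ the cubes of the grid $Z_J$ in $D$, so that $V$ is the interior of $D$.

For $Q\in\cQ$ let $Z_j(Q)$ be the set of $z\in Z_j$ within $\ell^\infty$-distance $2^{-j}$ of $Q$. The decision tree of $Q$ reads $(f,\nabla f)$ on $Z_j(Q)$ for $j=0,1,\dots$ in turn. It stops once $j=J$ or $Z_j(Q)\cap A_j=\emptyset$. In the latter case $\chi_j=0$ on $Q$, so in both cases $g$ is then known on $Q$.

We use case (a) of Proposition~\ref{p:explore}, with $t=\delta$ and $n=\lfloor c_0\delta^{-2}\lambda^{-2}\rfloor$. Replacing $X$ by $X_\pm$ amounts to applying the same construction to $e^{\pm\delta}f$, and $N(e^{\pm\delta}f-\ell)=N(f-e^{\mp\delta}\ell)$. The estimates below hold equally for all three fields, and we write them for $f$.

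Let $G$ be the event that, for each of the three fields, $|\nabla^2u|\le\lambda$ on $D^+$ and $A_J=\emptyset$. By \eqref{e:first} and the Gaussian tail bound,
\[
\P(G^c)\lesssim R^de^{-\lambda^2/C}+R^d4^{-J}\lesssim\delta^{2d+2}.
\]
For small $\delta$ we have $B\ge C_2\lambda J$. So on $G$, Lemma~\ref{l:adapt} provides a model $v$ for $u$, with $\{v>0\}$ marked by $(A_i)$.

We next bound $W$ on $G$. A point of $Z_{j+1}$ is read for $\Gamma$ only if both it and $\Gamma$ are within $C2^{-j}$ of some $z\in A_j$. Let $m_j(z)$ be the number of components of $\{v>0\}$ with closure in $V$ that come within $C2^{-j}$ of $z$. By \eqref{e:count},
\[
m_j(z)\le C+\sum_{i>j}\big|\{p\in A_i:|p-z|\le C'2^{-j}\}\big|.
\]
Each $p$ is close in this sense to boundedly many $z\in Z_j$. Therefore
\[
W\le C\sum_{z\in Z_0\cap D^+}m_0(z)+C\sum_{j<J}\sum_{z\in A_j}m_j(z)\le CR^d+CJ\sum_{i\ge0}|A_i|,
\]
and $\E[W\one_G]\lesssim R^d$ by \eqref{e:first}.

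It remains to take expectations on $G$ in \eqref{e:compare}. By \eqref{e:count} with $j=0$ and \eqref{e:first}, the first term contributes $\lesssim R^{d-1}$. The second contributes $\lesssim4^{-j_1}R^d$ and the third $\lesssim R^d/n$. So \eqref{e:master} holds with $\varepsilon=\delta^2$.
\end{proof}

\subsection{The level zero}
Assume Condition~\ref{c:1}. Let $F$ be the field whose spectral measure is $\rho_1$ normalised to have mass one, and let $\kappa_1$ be its covariance.

\begin{lemma}\label{l:two}
Let $\Delta(x)$ be the determinant of the covariance matrix of the vector $(F(0),\nabla F(0),F(x),\nabla F(x))$. There is $\gamma>0$ such that $\Delta(x)\ge C^{-1}\min(|x|,1)^\gamma$.
\end{lemma}

\begin{proof}
Suppose $\Delta(x)=0$ with $x\ne0$. Then there are complex affine functions $P_1,P_2$, not both zero, with $P_1(\xi)+P_2(\xi)e^{i\xi\cdot x}=0$ on the support of $\rho_1$. By analyticity this holds on a whole sphere. On a great circle through the two poles in direction $x$, parametrised by an angle $s$, the exponential is not a rational function of $e^{is}$. So $P_2$ vanishes on all these circles. Then $P_2\equiv0$ and $P_1\equiv0$, a contradiction.

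As $\rho_1$ has compact support, $\Delta$ is real analytic, and the \L ojasiewicz inequality gives the bound for $|x|\le1$. For the same reason each derivative of $\kappa_1$ is the convolution of $\kappa_1$ with a Schwartz function, and so tends to zero at infinity. Hence $\Delta$ has a positive limit there.
\end{proof}

\begin{proposition}\label{p:shift}
Under Condition~\ref{c:1} there is $\alpha\in(0,1)$ such that, uniformly in $\ell\in\R$, we have $|c(\ell+\delta)+c(\ell-\delta)-2c(\ell)|\le C\delta^{1+\alpha}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Parameters.} Fix $a\in(0,1/4]$ with
\begin{equation}\label{e:a}
1/a\ge1+d/2+2d/\beta+\gamma/2.
\end{equation}
For an integer $j_0$ put
\[
k=\lfloor aj_0\rfloor,\qquad b=2^{-j_0},\qquad w=b^2,\qquad\sigma=4^{-k},\qquad n=1/\sigma,\qquad r=\sigma^{-2/\beta}.
\]
Thus $w^a\le\sigma\le4w^a$ and $b\le\sigma^2$. Choose the largest $j_0$ for which $w\sigma^{2/3}\ge\delta$, and let $t=\delta/w$. Then $t\asymp\sigma^{2/3}$, so $t^2\lambda^2n\to0$ as $\delta\to0$.

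For small $\delta$ we may write $f=f_0+wF$, where $f_0$ is independent of $F$ and has spectral measure at least $\rho/2$. Let $Y_z=F(z)+\sigma\eta_z$ for $z\in Z_{j_0}$, where the $\eta_z$ are new independent standard Gaussians. For $s\in\{0,\pm\delta\}$ define
\[
u_0=f_0-\ell,\qquad e_s=w\sum_{z\in Z_{j_0}}\psi_{j_0,z}\,(Y_z-s/w),\qquad h_s=u_0+e_s.
\]
Conditioning on $(F,\eta)$ shows that \eqref{e:first} applies to $u_0$ and $h_s$ with a uniform constant, and that $h_s$ almost surely has no singular zero. Write $A_i=\cC_i(h_s,B)$.

Let $G$ be the event that $|\nabla^2f_0|$, $|F|$, $|\nabla F|$, $|\nabla^2F|$ and $|\eta_z|$ are at most $\lambda$ within $\ell^\infty$-distance one of $D^+$. The probability of $G^c$ is smaller than any power of $\delta$. All the pathwise bounds below are on $G$.

\smallskip\textbf{Step 2: Replacing $f-\ell-s$ by $h_s$.} Put $u=f-\ell-s$ and
\[
e=h_s-u=w\sum_z\psi_{j_0,z}\,\big(F(z)-F+\sigma\eta_z\big).
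\]
For $m\le2$ we have $|\nabla^me|\le C\lambda\sigma b^{2-m}\le C\lambda2^{-(2-m)(j_0+k)}$ on $D^+$. Lemma~\ref{l:local} with $j=j_0+k$ gives a model $v$ for $h_s$ which equals $u$ on $D$ outside the support of the corresponding function $\chi$. Let $E$ be the set of points of $U$ that lie in this support or outside the interior of $D$. Components whose closures lie in $U\setminus E$ are the same for $u$ and $v$, so
\[
|N(h_s)-N(u)|\le M_v(E)+M_u(E).
\]
The set $\{v>0\}$ is marked by $(A_i)$, and $\{u>0\}$ is marked by the sets $\cC_i(u,B)$ by Lemma~\ref{l:mark}. Apply \eqref{e:count} at scale $j_0+k$ to the support of $\chi$, and at scale $0$ to the rest of $E$. With \eqref{e:first} and $4^{-j_0-k}=w\sigma$, this gives
\begin{equation}\label{e:step2}
\E\big[|N(h_s)-N(f-\ell-s)|\one_G\big]\lesssim w\sigma R^d+R^{d-1}.
\end{equation}

\textbf{Step 3: Localisation.} Now let $A=\cC_{j_0}(u_0,B)$ and $\chi=\sum_{z\in A}\psi_{j_0,z}$. These depend on $f_0$ only. Since $|\nabla^me_s|\le C\lambda b^{2-m}$, Lemma~\ref{l:local} with $j=j_0$ gives a model $v$ for $h_s$ which equals
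\[
g=u_0+\chi e_s
\]
on $D$, with $\{v>0\}$ marked by $(A_i)$.

Let $I$ be the set of points of $Z_{j_0}\cap D^+$ within $\ell^\infty$-distance $2b$ of $A$. Call $z\in I$ \emph{crowded} if $\sigma\le|z-z'|\le r$ for some $z'\in I$. Let $X$ list the $Y_z$ over the uncrowded $z\in I$. Let $\cQ$ consist of the cubes of the grid $Z_{j_0}$ in $D$ whose $\ell^\infty$-distance from every crowded point exceeds $b$. For $Q\in\cQ$ let $I(Q)$ be the set of $z\in I$ within $\ell^\infty$-distance $b$ of $Q$.

Conditionally on $f_0$ we are in the setting of Proposition~\ref{p:explore}. The coordinates in $I(Q)$ determine $g$ on $Q$, and changing $s$ from $0$ to $\mp\delta$ replaces $X$ by $X\pm t\one$.

We check the assumption in case (b). Let $S$ be a set of at most $n$ uncrowded points, so that $\Sigma_S=(\kappa_1(z-z'))_{z,z'\in S}+\sigma^2\mathrm{Id}$. Let $S_0\subset S$ be a maximal subset with mutual distances at least $\sigma$, and let $\mathbf a\in\R^S$ be its indicator. The mutual distances in $S_0$ then exceed $r$. Each $z\in S$ is within $\sigma$ of one point of $S_0$, and is at least $r/2$ from the others. Hence every entry of $\mathbf y=\one-\Sigma_S\mathbf a$ is $O(\sigma^2+nr^{-\beta})=O(\sigma)$. Since $\Sigma_S\ge\sigma^2\mathrm{Id}$,
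\[
\one^T\Sigma_S^{-1}\one\le2\,\mathbf a^T\Sigma_S\mathbf a+2\sigma^{-2}|\mathbf y|^2\le C_*|S|,
\]
where $C_*$ does not depend on $f_0$ or $\delta$.

\smallskip\textbf{Step 4: The error terms.} By \eqref{e:count} at scale $j_0$,
\[
W\le C|A|+C\sum_{i>j_0}|A_i|,\qquad\text{so}\qquad\E[W\one_G]\lesssim wR^d.
\]
The number of crowded points is at most a constant times the number of pairs in $A$ at distance between $\sigma/2$ and $2r$. The spectral measure of $f_0$ dominates $\rho_1/2$. So by Lemma~\ref{l:two}, a given pair of points of $Z_{j_0}$ at such a distance lies in $A$ with probability $\lesssim b^{2(d+2)}\sigma^{-\gamma/2}$. There are $O(R^dr^db^{-2d})$ pairs, and so the expected number of crowded points is $\lesssim w^2r^d\sigma^{-\gamma/2}R^d$.

Apply \eqref{e:count} at scale $j_0+k$ to the cubes near crowded points, and at scale $0$ to the rest of $U\setminus V$. Using \eqref{e:a}, we obtain
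\[
\E[M_v(U\setminus V)\one_G]\lesssim\big(2^{kd}w^2r^d\sigma^{-\gamma/2}+w\sigma\big)R^d+R^{d-1}\lesssim w\sigma R^d.
\]
The other two terms in \eqref{e:compare} contribute $\lesssim\delta^2R^d$ and $\lesssim wR^d/n=w\sigma R^d$. With \eqref{e:step2}, this shows that we may take $\varepsilon=w\sigma$. Averaging Proposition~\ref{p:explore} over $f_0$, we get from \eqref{e:master} that
\[
|c(\ell+\delta)+c(\ell-\delta)-2c(\ell)|\lesssim w\sigma+t^2w+\delta^2\lesssim\delta\sigma^{1/3}.
\]
Since $\sigma$ is at most a positive power of $\delta$, the proposition follows.
\end{proof}

\begin{proof}[Proof (Theorems~\ref{t:1} and~\ref{t:2})]
By Lemma~\ref{l:ui} it suffices to treat $c=c_\cT$. We use a standard smoothing argument. Let $\Phi:\R\to\R$ be bounded and measurable. Suppose that $|\Phi(x+y)+\Phi(x-y)-2\Phi(x)|\le\omega_i$ for all $x$ and all $|y|\le2^{-i}$, where $\omega_i$ is non-increasing and $\sum_i2^i\omega_i<\infty$.

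Let $\Phi_i$ be the convolution of $\Phi$ with an even mollifier supported in $[-2^{-i},2^{-i}]$, obtained by rescaling a fixed one. Then $\|\Phi_i-\Phi\|_\infty\le\omega_i$ and $\|\Phi_i''\|_\infty\le C4^i\omega_i$. By Landau's interpolation inequality, $\|\Phi_{i+1}'-\Phi_i'\|_\infty\le C2^i\omega_i$. Hence $\Phi\in C^1$, $\Phi'$ is bounded, and
\[
|\Phi'(x)-\Phi'(y)|\le C\sum_{i\ge m}2^i\omega_i\qquad\text{if }|x-y|\le2^{-m}.
\]
For Theorem~\ref{t:1}, take $\Phi(x)=c(\pm e^x)$ and use Proposition~\ref{p:scale}. For Theorem~\ref{t:2}, take $\Phi=c$ and use Proposition~\ref{p:shift}.
\end{proof}

\section{Gaussian explorations}\label{s:explore}
An \emph{exploration} reads distinct coordinates of $X$ one at a time. Each choice, including the choice to stop, is a measurable function of the values already read. We write $S$ for the set of coordinates that are read.

\begin{lemma}\label{l:innov}
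Under the assumptions of Proposition~\ref{p:explore}, consider an exploration with $|S|\le n$ always. Let $\varphi(X)\in[0,1]$ be determined by the values it reads. Then
\[
|\E\varphi(X_+)+\E\varphi(X_-)-2\E\varphi(X)|\le Ct^2\lambda^2\,\E[\varphi(X)|S|]+C\sqrt n\,e^{-c_0\lambda}.
\]
\end{lemma}

\begin{proof}
Given the earlier values, the next value read is Gaussian. Its mean is a linear function of those values, and its variance depends only on the coordinates chosen. Discard the steps at which this variance is zero. At the remaining steps, subtract the mean and divide by the standard deviation. This gives variables $\xi_1,\dots,\xi_m$ with $m\le|S|$, which determine everything read. Continued after the stopping time by auxiliary variables, they form an i.i.d.\ standard Gaussian sequence. Let $L_\pm$ be the likelihood ratio of the values read, for $X_\pm$ relative to $X$. We must bound $\E[\varphi\cdot(L_++L_--2)]$.

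In case (a), scaling leaves the regression coefficients unchanged and multiplies each conditional standard deviation by $e^{\pm t}$. Discarded steps remain deterministic. Therefore
\[
\log L_\pm=\mp mt+\frac{1-e^{\mp2t}}{2}\sum_{i\le m}\xi_i^2=\pm t\sum_{i\le m}(\xi_i^2-1)+O\Big(t^2\sum_{i\le m}\xi_i^2\Big).
\]
Let $\mathcal E$ be the event that $|\sum_{i\le m'}(\xi_i^2-1)|\le\lambda\sqrt{m'}$ for all $m'\le n$. By Bernstein's inequality, $\P(\mathcal E^c)\le Cne^{-\lambda/C}$. Each step multiplies $L_\pm^2$ by a factor whose conditional mean is $(1-(e^{\pm2t}-1)^2)^{-1/2}=1+O(t^2)$. So $\E L_\pm^2\le e^{Ct^2n}\le C$.

In case (b), the shift adds $\pm t\alpha_i$ to $\xi_i$, where $\alpha_i$ is known before $\xi_i$ is read. By the Cholesky factorisation, $\sum\alpha_i^2=\one^T\Sigma_S^{-1}\one\le C_*|S|$. Thus
\[
\log L_\pm=\pm t\sum_{i\le m}\alpha_i\xi_i-\frac{t^2}{2}\sum_{i\le m}\alpha_i^2.
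\]
Let $\mathcal E$ be the event that $|\sum\alpha_i\xi_i|\le\lambda\sqrt{|S|}$. The exponential martingale inequality, with a union bound over the value of $|S|$, gives $\P(\mathcal E^c)\le2ne^{-\lambda^2/(2C_*)}$. Also $L_\pm^2$ is at most $e^{C_*t^2n}$ times an exponential martingale, so $\E L_\pm^2\le C$.

In both cases, on $\mathcal E$ we have $\log L_\pm=\pm y+O(t^2\lambda^2|S|)$ for some $y$ with $y^2\le t^2\lambda^2|S|\le1$. The first order terms cancel, and so $|L_++L_--2|\le Ct^2\lambda^2|S|$ on $\mathcal E$. On $\mathcal E^c$ we use the Cauchy-Schwarz inequality, decreasing $c_0$ if necessary.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{p:explore})]
Order the roots and the cubes of the grid. For each root $p$ we define an exploration. To \emph{process} a cube is to run its decision tree, reusing any values already read.

First process a cube containing $p$, and stop if $g(p)\le0$. At each later stage, let $\Gamma'$ be the component of $p$ in the intersection of $\{g>0\}$ with the processed cubes. Process the first unprocessed cube of the grid that meets $\overline{\Gamma'}$. Abort if this cube is not in $\cQ$, or if at any time an $(n+1)$-th coordinate would have to be read.

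If no such cube remains, then $\overline{\Gamma'}$ lies in the interior of the processed region. So $\Gamma'$ is the full component $\Gamma$ of $p$, the function $g$ is known near $\overline\Gamma$, and $S=I(\Gamma)$. Every processed cube meets $\overline\Gamma$. Hence this outcome occurs exactly when $g(p)>0$, $\overline\Gamma\subset V$ and $|I(\Gamma)|\le n$.

Let $\varphi_p$ be the indicator that this outcome occurs, that $\Gamma$ is admissible, and that $p$ is the first root in $\Gamma$. It is determined by the values read. Writing $S_p$ for the set read from $p$, we have
\[
\sum_p\varphi_p=\widetilde N,\qquad\sum_p\varphi_p|S_p|\le\min(W,n|\cP|).
\]
Summing Lemma~\ref{l:innov} over $p$ completes the proof.
\end{proof}

\section{Topological lemmas}\label{s:top}
In this section all constants depend only on $d$. Note that $q_j$ is subadditive in the function and non-decreasing in $j$. By Taylor's theorem, if $|\nabla^2u|\le H$ on $D^+$ and $x,y\in D^+$ satisfy $|x-y|\le2\sqrt d\,2^{-j}$, then
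\begin{equation}\label{e:taylor}
q_j(u,y)\le C\,(q_j(u,x)+H).
\end{equation}

\begin{proof}[Proof (Lemma~\ref{l:mark})]
Fix $j$ and $x\in U$ with $v(x)>0$. Let $i\ge j$ be minimal such that $v>0$ on a segment from $x$ to some $p\in Z_i$ with $|p-x|\le2\sqrt d\,2^{-i}$. Such an $i$ exists by continuity, and if $i=j$ we are done.

Otherwise put $b=2^{-(i-1)}$. Let $\nu$ be a unit vector with $\nabla v(x)=|\nabla v(x)|\nu$, and let $y$ be a point of $Z_{i-1}$ nearest to $x+\sqrt d\,b\nu$. Then $|y-x|\le\frac32\sqrt d\,b$ and $(y-x)\cdot\nu\ge\frac12\sqrt d\,b$. By minimality of $i$, there is $s\in(0,1]$ with
\[
0\ge v(x+s(y-x))\ge v(x)+\tfrac12s\sqrt d\,b\,|\nabla v(x)|-\tfrac98s^2dHb^2.
\]
As $v(x)>0$, this forces $v(x)\le CHb^2$ and $|\nabla v(x)|\le CHb$. So $q_i(v,x)\le CH$, and $q_i(v,p)\le C_1H$ by \eqref{e:taylor}.
\end{proof}

The other two proofs use the following standard fact.

\begin{lemma}\label{l:iso}
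Let $v_0,v_1\in C^2(\R^d)$ agree outside a compact subset of $U$. If $v_s=(1-s)v_0+sv_1$ has no singular zero in $U$ for any $s\in[0,1]$, then $v_1$ is a model for $v_0$.
\end{lemma}

\begin{proof}
By compactness there is $\epsilon>0$ such that $\nabla v_s\ne0$ wherever $|v_s|\le\epsilon$ on the support of $v_1-v_0$. Let $\tau$ be smooth, supported in $(-\epsilon,\epsilon)$ and equal to one near zero. The time-dependent vector field
\[
-\tau(v_s)\,(v_1-v_0)\,\frac{\nabla v_s}{|\nabla v_s|^2}
\]
is $C^1$ and compactly supported in $U$. Along its flow, $v_s$ is constant whenever it is close to zero. So the time-one map is a $C^1$ diffeomorphism which preserves $U$ and maps $\{v_0>0\}$ onto $\{v_1>0\}$.
\end{proof}

Fix a smooth function $\zeta:\R^d\to[0,1]$, equal to one on $D$ and compactly supported in $U$, with first and second derivatives bounded independently of $R$. Let $U'$ be the set of points within distance $2\sqrt d$ of $U$; all marks lie in $U'$. Write $Z_j(x)=\{z\in Z_j:\|z-x\|_\infty\le2^{-j}\}$. If $z\in Z_j\setminus Z_j(x)$, then $\psi_{j,z}$ vanishes near $x$.

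\begin{proof}[Proof (Lemma~\ref{l:adapt})]
Write $A_j=\cC_j(u,B)$ and $\pi_j=\chi_0\cdots\chi_j$. On $U'$, for $m\le2$, Taylor's theorem and the product rule give
\[
|\nabla^m(u-T_j)|\le CK2^{-(2-m)j},\qquad|\nabla^m\pi_j|\le C2^{mj}.
\]
For $x\in U'$ let $j(x)$ be the least $j$ with $Z_j(x)\not\subset A_j$. Since $A_J=\emptyset$, we have $j(x)\le J$. In the identity
\[
u-g=(u-T_J)+\sum_{j<J}(1-\pi_j)(T_{j+1}-T_j),
\]
the terms with $j<j(x)$ vanish near $x$. Put $v_s=u-s\zeta(u-g)$ for $s\in[0,1]$. Summing the remaining terms shows that $q_{j(x)}(v_s-u,x)\le CK$, and that $|\nabla^2v_s|\le H:=CKJ$ on $D^+$.

Some $z\in Z_{j(x)}(x)$ has $q_{j(x)}(u,z)>B$. By \eqref{e:taylor}, if $C_2$ is large enough,
\begin{equation}\label{e:nonsing}
q_{j(x)}(v_s,x)\ge B/C-CK>C_1H\qquad(x\in U').
\end{equation}
So no $v_s$ has a singular zero in $U$. By Lemma~\ref{l:iso}, $v=v_1$ is a model for $u$, and it equals $g$ on $D$.

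By Lemma~\ref{l:mark}, $\{v>0\}$ is marked by points $p\in Z_i\cap U'$ with $q_i(v,p)\le C_1H$. For such a point, \eqref{e:nonsing} forces $i<j(p)$. Hence $p\in Z_i(p)\subset A_i$.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{l:local})]
Put $v_s=u+e-s\zeta(1-\chi)e$ for $s\in[0,1]$, so that $v=v_1$ equals $u+\chi e$ on $D$. On $D^+$ we have
\[
|\nabla^2v_s|\le H':=CH,\qquad q_j(v_s-u,\cdot)\le CH,\qquad q_j(v_s-v_0,\cdot)\le CH.
\]
Let $x\in U'$. If $Z_j(x)\subset\cC_j(u,B)$, then $\chi=1$ and $v_s=u+e$ near $x$. Otherwise, for large $C_2$, \eqref{e:taylor} gives $q_j(v_s,x)\ge B/C-CH>C_1H'$. In neither case is a point $x\in U$ a singular zero of $v_s$. So $v$ is a model for $u+e$, by Lemma~\ref{l:iso}.

By Lemma~\ref{l:mark}, $\{v>0\}$ is marked by points $p\in Z_i\cap U'$ with $q_i(v,p)\le C_1H'$. If $i\ge j$, the second case above cannot occur at $p$, and so $q_i(u+e,p)=q_i(v,p)\le B$. If $i<j$, then $q_i(u+e,p)\le C_1H'+q_j(v-v_0,p)\le B$. In both cases $p\in\cC_i(u+e,B)$.
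\end{proof}

\end{document}
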